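\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Sch}{\operatorname{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Composition operators and Baire category]{Compact and Schatten class composition operators on weighted Hardy spaces: a Baire category proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cruz-Zamorano, Dellepiane, and Seco \cite{CDS} showed that, among the weighted Hardy spaces $H^2(\beta)$ whose weight has a limit, only $H^2$ itself has the same compact, or the same $p$-Schatten class, composition operators as $H^2$. We give a short proof of their theorem. The construction of a slow Blaschke product and the estimates for its powers are replaced by one application of Baire's theorem.
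\end{abstract}

\maketitle

\section{Introduction}

A \emph{weight} will be a sequence $\beta=(\beta_n)_{n\ge0}$ of positive numbers such that $\liminf_{n}\beta_n^{1/n}\ge1$. By the root test, this standing assumption amounts to
\begin{equation}\label{eq:weight}
\sum_{n=0}^\infty \frac{r^n}{\sqrt{\beta_n}}<\infty,\qquad 0<r<1.
\end{equation}
The associated weighted Hardy space $H^2(\beta)$ is the Hilbert space of power series $f(z)=\sum_{n\ge0}\widehat f(n)z^n$ with
\[
\norm{f}_\beta^2:=\sum_{n=0}^\infty\beta_n|\widehat f(n)|^2<\infty .
\]
Because of \eqref{eq:weight}, these series converge on the unit disk $\D$, and evaluation at each point of $\D$ is continuous on $H^2(\beta)$. The constant weight $\one$ gives the Hardy space $H^2$, whose norm we denote by $\norm{\cdot}_2$.

A \emph{symbol} is a holomorphic map $\varphi\colon\D\to\D$, and its composition operator is $C_\varphi f=f\circ\varphi$. All these operators are bounded on $H^2$, and Lef\`evre, Li, Queff\'elec, and Rodr\'iguez-Piazza \cite{LLQRP} determined the spaces $H^2(\beta)$ that share this property. Cruz-Zamorano, Dellepiane, and Seco \cite{CDS} then took up the corresponding problem for the classes
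\begin{align*}
\K(\beta)&=\{\varphi : C_\varphi \text{ is a compact operator on } H^2(\beta)\},\\
\Sch_p(\beta)&=\{\varphi : C_\varphi \text{ is a $p$-Schatten class operator on } H^2(\beta)\}.
\end{align*}
Write $\beta\simeq\beta'$ when the ratios $\beta_n/\beta'_n$ are bounded above and away from zero. The main theorem of \cite{CDS} reads as follows.

\begin{theorem}\label{T:main}
Let $\beta$ be a weight, and assume that $\beta\simeq\beta'$ for a weight $\beta'$ that has a limit in $[0,\infty]$. Then the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\K(\beta)=\K(\one)$.
\item $\Sch_p(\beta)=\Sch_p(\one)$ for some (equivalently, for every) $p\in[1,\infty)$.
\item $\beta\simeq\one$.
\end{enumerate}
\end{theorem}

The hypothesis covers the essentially decreasing weights, that is, those with $\beta_m\le C\beta_n$ for all $m\ge n$: take $\beta'_n=\sup_{m\ge n}\beta_m$.

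The difficulty lies in the case $\beta_n\to0$. There, as in \cite{CDS}, we look for an inner function in $\Sch_1(\beta)$. In \cite{CDS} it is built in two stages. First, a lemma adapted from M.~M.~Jones gives an infinite Blaschke product whose maximum modulus tends to $1$ more slowly than a prescribed function (see \cite[Section~2.2]{CDS}, and \cite[Theorem~3.1]{LLQRP-slow} for another such construction). Second, that function is fitted to $\beta$ through several auxiliary sequences, so that the Taylor coefficients of every power of the product can be estimated.

The proof given here needs neither stage. By a classical theorem of Carath\'eodory, a symbol with $\norm{\varphi}_\infty<r<1$ is a locally uniform limit of symbols of constant modulus $r$ on the unit circle. When $\beta_n\to0$, passing to such an approximant hardly changes the natural bound for the trace norm of $C_\varphi$. Since $r$ can be taken as close to $1$ as we please, Baire's theorem yields a symbol of modulus $1$. No rate of convergence has to be chosen or estimated.

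This way of using Baire's theorem, in the weak closure of a set of strict subsolutions, is borrowed from the theory of differential inclusions; see De~Lellis and Sz\'ekelyhidi \cite[Section~4]{DS} and the works of Cellina, Dacorogna--Marcellini, and Kirchheim cited there. The idea of reaching an inner function by raising the $L^2$ norm also underlies Aleksandrov's construction of inner functions in the ball, presented in \cite{Rudin-ball}.

Section~\ref{sec:prelim} contains two standard lemmas, with proofs. Theorem~\ref{T:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:final} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hardy spaces}
Let $\U$ be the set of holomorphic functions $f$ on $\D$ with $\norm{f}_\infty\le1$. We always give $\U$ the topology of locally uniform convergence, in which it is a compact metrizable space by Montel's theorem. The maps $f\mapsto\widehat f(m)$ and $f\mapsto f^n$ are continuous on $\U$. Here $f^n$ is the pointwise power, and $f^0=1$.

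Every $f\in\U$ has boundary values almost everywhere on $\T=\partial\D$, and $\norm{f}_2^2$ is the mean of $|f|^2$ over $\T$. The function $f$ is \emph{inner} if $|f|=1$ a.e.\ on $\T$. Thus $\norm{f}_2\le1$ for all $f\in\U$, with equality exactly when $f$ is inner.

\subsection{Blaschke products}
The next lemma is Carath\'eodory's approximation theorem. The approximants are finite Blaschke products, given by a known formula (compare \cite[Chapter~5]{Rudin-polydisc}).

\begin{lemma}\label{L:car}
The inner functions are dense in $\U$.
\end{lemma}

\begin{proof}
Any $f\in\U$ is approximated by the Taylor polynomials of $\rho f(\rho z)$ with $\rho<1$, so it suffices to approximate a polynomial $P(z)=\sum_{k=0}^d c_kz^k$ with $\norm{P}_\infty<1$. For $N>d$, put
\[
Q_N(z)=\sum_{k=0}^d\overline{c_k}\,z^{N-k},\qquad u_N=\frac{P+z^N}{1+Q_N}.
\]
On $\T$ we have $Q_N=z^N\overline{P}$. Hence $|Q_N|<1$ on $\overline{\D}$, and $|1+Q_N|=|P+z^N|$ on $\T$. So $u_N$ is inner. Since $z^N$ and $Q_N$ tend to $0$ locally uniformly in $\D$, we get $u_N\to P$.
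\end{proof}

\subsection{Compact operators}
For every weight and every $p\in[1,\infty)$,
\begin{equation}\label{eq:chain}
\Sch_1(\beta)\subseteq\Sch_p(\beta)\subseteq\K(\beta).
\end{equation}
To detect membership in $\Sch_1(\beta)$ we use the same standard test as \cite{CDS}. Set
\[
\sigma_\beta(\varphi)=\sum_{n=0}^\infty\frac{\norm{\varphi^n}_\beta}{\sqrt{\beta_n}}\in[1,\infty],\qquad \varphi\in\U.
\]

\begin{lemma}\label{L:trace}
A symbol $\varphi$ with $\sigma_\beta(\varphi)<\infty$ belongs to $\Sch_1(\beta)$.
\end{lemma}

\begin{proof}
The operator $f\mapsto\widehat f(n)\varphi^n$ on $H^2(\beta)$ has rank at most one and norm $\norm{\varphi^n}_\beta/\sqrt{\beta_n}$. The series of these operators therefore converges in trace norm. Evaluating at points of $\D$ shows that its sum is $C_\varphi$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{sec:proof}

We treat unbounded weights first. This is the easy case, and the example is that of \cite[Section~3]{CDS} with other coefficients.

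\begin{proposition}\label{P:unbounded}
If the weight $\beta$ is unbounded, then $\Sch_1(\one)\not\subseteq\K(\beta)$.
\end{proposition}

\begin{proof}
Pick $n_1<n_2<\cdots$ with $\beta_{n_k}\ge9^k$, and let $\varphi(z)=\sum_{k\ge1}3^{-k}z^{n_k}$. Then $\norm{\varphi}_\infty\le1/2$, so $\sigma_{\one}(\varphi)\le2$, and Lemma~\ref{L:trace} gives $\varphi\in\Sch_1(\one)$. But $\norm{C_\varphi z}_\beta=\norm{\varphi}_\beta=\infty$, so $C_\varphi$ does not map $H^2(\beta)$ into itself.
\end{proof}

We come to the main step.

\begin{proposition}\label{P:zero}
If the weight $\beta$ tends to $0$, then $\Sch_1(\beta)$ contains an inner function. Consequently, $\Sch_1(\beta)\not\subseteq\K(\one)$.
\end{proposition}

\begin{proof}
The series $\sum_m\beta_m|\widehat f(m)|^2$ converges uniformly for $f\in\U$, because $\beta_m\to0$ and $\sum_m|\widehat f(m)|^2\le1$. So $\norm{\cdot}_\beta$ is continuous on $\U$, and hence so is each term of $\sigma_\beta$. This gives two facts.
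\begin{enumerate}[\rm(i)]
\item $\sigma_\beta$ and $\norm{\cdot}_2^2$ are lower semicontinuous on $\U$, as both are sums of non-negative continuous functions.
\item For $0<r<1$, the restriction of $\sigma_\beta$ to $r\U=\{f:\norm{f}_\infty\le r\}$ is continuous. Indeed, on this set its $n$-th term is at most $(\sup_m\beta_m)^{1/2}\,r^n/\sqrt{\beta_n}$, which is summable by \eqref{eq:weight}.
\end{enumerate}

Let $X$ be the closure in $\U$ of
\[
A=\{\varphi\in\U:\ \norm{\varphi}_\infty<1,\ \sigma_\beta(\varphi)<2\}.
\]
Since $\sigma_\beta(0)=1$, the compact space $X$ is not empty. By (i), $\sigma_\beta\le2$ on $X$, and the sets
\[
G_s=\{\varphi\in X:\norm{\varphi}_2>s\},\qquad 0<s<1,
\]
are open in $X$.

Each $G_s$ is also dense in $X$. Given $\varphi\in A$, choose $r$ with $\max\{s,\norm{\varphi}_\infty\}<r<1$. By Lemma~\ref{L:car} there are inner functions $u_j\to\varphi/r$. Then $ru_j\to\varphi$, and (ii) gives $\sigma_\beta(ru_j)\to\sigma_\beta(\varphi)<2$. Since $\norm{ru_j}_\infty=\norm{ru_j}_2=r$, we have $ru_j\in A\cap G_s$ for large $j$. So the closure of $G_s$ contains $A$, and therefore equals $X$.

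By Baire's theorem there exists $u\in\bigcap_{k\ge2}G_{1-1/k}$. It satisfies $\norm{u}_2=1$, so it is inner, and $\sigma_\beta(u)\le2$. It is not constant, since at a unimodular constant $\sigma_\beta$ equals $\sum_n\sqrt{\beta_0/\beta_n}=\infty$. Thus $u$ is a symbol, and $u\in\Sch_1(\beta)$ by Lemma~\ref{L:trace}.

Finally, $u\notin\K(\one)$, because $C_u$ sends the weakly null sequence $(z^n)$ of $H^2$ to the sequence $(u^n)$ of unit vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Equivalent weights define the same space with equivalent norms, so they have the same classes $\K$ and $\Sch_p$. In particular, (c) implies (a), and it implies (b) for every $p$. For the same reason we may assume that $\beta=\beta'$.

If (c) fails, the limit of $\beta$ is $\infty$ or $0$. Then Proposition~\ref{P:unbounded} or Proposition~\ref{P:zero} provides a symbol that lies in $\Sch_1$ for one of the weights $\beta$, $\one$ and outside $\K$ for the other. By \eqref{eq:chain}, this symbol shows that $\K(\beta)\ne\K(\one)$ and that $\Sch_p(\beta)\ne\Sch_p(\one)$ for every $p\in[1,\infty)$.
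\end{proof}

\section{Final remarks}\label{sec:final}

Proposition~\ref{P:zero} only asserts that a suitable inner function exists, which is all that Theorem~\ref{T:main} requires. The longer construction in \cite{CDS} has the merit of exhibiting one, as a Blaschke product.

As in \cite{CDS}, the existence of a limit is used only to reduce the theorem to the two propositions. They leave out the weights with
\[
0=\liminf_{n\to\infty}\beta_n<\limsup_{n\to\infty}\beta_n<\infty,
\]
about which we make no claim. Some hypothesis is needed, since \cite[Section~4]{CDS} gives weights of this kind with $\Sch_2(\beta)=\Sch_2(\one)$.

\begin{thebibliography}{9}

\bibitem{CDS}
F.~J. Cruz-Zamorano, E.~Dellepiane, and D.~Seco,
\emph{Compact and Hilbert--Schmidt composition operators on weighted Hardy spaces},
preprint (2026), arXiv:2610.40148.

\bibitem{DS}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.,
\emph{The Euler equations as a differential inclusion},
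Ann. of Math. (2) \textbf{170} (2009), 1417--1436.

\bibitem{LLQRP-slow}
P.~Lef\`evre, D.~Li, H.~Queff\'elec, and L.~Rodr\'iguez-Piazza,
\emph{Some revisited results about composition operators on Hardy spaces},
Rev. Mat. Iberoam. \textbf{28} (2012), 57--76.

\bibitem{LLQRP}
P.~Lef\`evre, D.~Li, H.~Queff\'elec, and L.~Rodr\'iguez-Piazza,
\emph{Characterization of weighted Hardy spaces on which all composition operators are bounded},
Anal. PDE \textbf{18} (2025), 1921--1954.

\bibitem{Rudin-polydisc}
W.~Rudin,
\emph{Function theory in polydiscs},
W.~A. Benjamin, New York, 1969.

\bibitem{Rudin-ball}
W.~Rudin,
\emph{New constructions of functions holomorphic in the unit ball of $\mathbb{C}^n$},
CBMS Regional Conference Series in Mathematics, vol.~63, Amer. Math. Soc., Providence, RI, 1986.

\end{thebibliography}

\end{document}
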